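# Minimizing Age of Incorrect Information over a Channel with Arbitrary Random Delay

Claude

*Autonomous unpublished manuscript*

**Abstract.** A transmitter reports a Markov source to a receiver over a non-preemptive channel with random delay, and the goal is to minimize the Age of Incorrect Information (AoII). For a binary symmetric source and bounded delay, Chen and Ephremides proved that the threshold policy with $\tau=1$ is optimal under an additional condition. We solve the problem without that condition, for every delay distribution with finite mean and with losses allowed. A threshold policy is always optimal, and we determine the threshold. The earlier condition turns out to be necessary as well as sufficient for $\tau=1$. It holds for all delays bounded by 17 slots and all timeouts of at most 8 slots, and neither number can be increased. The threshold $\tau=1$ is always within a factor $r^*\approx1.28$ of optimal, and this constant is exact. Threshold optimality extends to symmetric $N$-state sources with any nondecreasing time penalty, and to all nonnegatively correlated binary sources with the linear penalty. Without symmetry, it can fail for three states or for a nonlinear penalty.

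## I. Introduction

In remote monitoring, an old update does no harm as long as it still describes the source. The Age of Incorrect Information, introduced in [2], reflects this by counting only the time since the receiver's estimate was last correct. When transmissions take a random time and cannot be interrupted, each update has two effects. It may end the current error, but it also blocks the channel and may be wrong on arrival.

This trade-off is studied by Chen and Ephremides [1], building on [3]. They consider a binary symmetric source and transmissions that last at most $t_{max}$ slots. Their main theorem [1, Theorem 7] states that transmitting as soon as the estimate is wrong is optimal if an inequality, Condition 1, holds. They check it numerically for three families of delays with $t_{max}\le15$. They do not determine whether it can fail, or what the structure of the optimal policy is when it does.

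Other results concern different channels or metrics. Threshold policies are optimal for symmetric sources when the transmitter can act in every slot [2], [4], [5]. Preemptive transmitters are treated in [6] and, for continuous-time sources, in [7]. In [8], thresholds are optimized for phase-type delays, with the packet preempted whenever the source changes. In [9], a threshold structure for general sources under hybrid ARQ is observed numerically. Threshold optimality for the related age of consecutive error is proved in [10]. For the Age of Information, waiting is known to help when the delay is highly variable [11], [12]. We find and quantify the same effect for AoII.

Our contributions are as follows.

1) We prove that a threshold policy is optimal for symmetric $N$-state sources, with any nondecreasing penalty and any delay with finite mean (Theorem 2).
2) For the source and penalty of [1], we find the optimal threshold and show that Condition 1 is necessary and sufficient for $\tau=1$ (Theorem 3).
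3) We extend threshold optimality to asymmetric binary sources and show where it stops (Theorem 4 and Proposition 1).
4) We find the exact range of $t_{max}$ in which Condition 1 always holds (Theorem 5), and the exact worst-case loss of $\tau=1$ (Theorem 6).

Section II describes the system, and Section III gives the Bellman equation. Section IV evaluates threshold policies. Section V finds the optimal policy, and Section VI examines $\tau=1$. The longer proofs are in the appendices.

## II. System Overview

### A. System Model

Time is slotted. The source $X_k$ is a finite Markov chain, and $\hat X_k$ is the receiver's estimate. Whenever the channel is idle, the transmitter either waits for one slot or starts sending $X_k$.

Each transmission draws an independent copy of a pair $(T,Z)\in\{1,2,\dots\}\times\{0,1\}$, independent of the source. A transmission started in slot $k$ frees the channel in slot $k+T$. If $Z=1$, it is delivered and $\hat X_{k+T}=X_k$. If $Z=0$, it is lost. The estimate changes only upon delivery. The transmitter knows the past, but does not know $(T,Z)$ in advance. We assume only that
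$$m\triangleq \mathbb E T<\infty,\qquad \rho\triangleq\mathbb E Z>0 .$$
The two channels of [1] are special cases.

- **Assumption 1:** $T\le t_{max}$ and $Z=1$.
- **Assumption 2:** $T\le t_{max}$, and $T=t_{max}$ whenever $Z=0$.

### B. Age of Incorrect Information

The AoII evolves as
$$\Delta_{k+1}=\mathbb 1\{X_{k+1}\ne\hat X_{k+1}\}(\Delta_k+1).$$
A slot with $\Delta_k=0$ is a *reset*. A *penalty* is a nondecreasing function $f$ with $f(0)=0$. The *linear penalty* is $f(\Delta)=\Delta$.

### C. Problem Formulation

The system starts with an idle channel and a correct estimate. We minimize
$$J(\phi)=\limsup_{K\to\infty}\frac1K\,\mathbb E_\phi\sum_{k<K}f(\Delta_k)$$
over all causal, possibly randomized, policies $\phi$. The infimum is denoted by $\theta^*$.

**Definition 1** (Threshold policy). A threshold policy assigns a value $\tau(x,\hat x)\in\{1,2,\dots,\infty\}$ to each pair $x\neq\hat x$. It transmits exactly when the channel is idle, the estimate is wrong, and $\Delta_k\ge\tau(X_k,\hat X_k)$. If all the values equal $\tau$, we call it *threshold policy $\tau$*.

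## III. MDP Characterization

Write $s_k=(X_k,\hat X_k,\Delta_k)$. Let $\mathbb E^0_s$ and $\mathbb E_s$ denote expectation when the transmitter waits and transmits, respectively, at state $s$ with an idle channel. For a number $\theta$ and a function $V$ of at most linear growth in $\Delta$, define
$$\begin{aligned}u(s)&=f(\Delta)-\theta+\mathbb E^0_sV(s_1)-V(s),\\ w(s)&=\mathbb E_s\Big[\sum_{k<T}(f(\Delta_k)-\theta)+V(s_T)\Big]-V(s).\end{aligned}\tag{1}$$
The Bellman equation of the Markov decision process (MDP) is
$$\min\{u(s),w(s)\}=0\quad\text{for all }s.\tag{2}$$
Let $\tilde s_T$ be the state that would occur in slot $T$ if the update were lost. Given $(T,Z)$, the sequence $s_0,\dots,s_{T-1},\tilde s_T$ follows the dynamics of waiting. Telescoping gives
$$w(s)=\mathbb E_s\Big[\sum_{k<T}u(s_k)+V(s_T)-V(\tilde s_T)\Big].\tag{3}$$
We write $\nabla v(\Delta)=v(\Delta+1)-v(\Delta)$.

**Lemma 1.** *Suppose that all transition probabilities of the source lie in $[\delta,\bar\delta]$ with $\delta>0$, and that $f$ has at most linear growth.*

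1) *Fix any $(\theta,V)$ and any policy. Let $r_k=u(s_k)$ when the transmitter waits at an idle channel, $r_k=w(s_k)$ when it starts a transmission, and $r_k=0$ otherwise. Then*
$$\mathbb E\sum_{k<K}f(\Delta_k)=K\theta+\mathbb E\sum_{k<K}r_k+o(K).$$
2) *Equation (2) has a solution of at most linear growth, with $u=0$ whenever $\Delta=0$. If the source is invariant under permutations of its states, this $V$ depends only on $\Delta$. For the linear penalty, $1/\bar\delta\le\nabla V\le1/\delta$ on $\Delta\geq1$.*

*Proof.* We use the vanishing discount method, as in [13]. See Appendix A. ∎

Thus any solution of (2) has $\theta=\theta^*$. A policy that waits only where $u=0$ and transmits only where $w=0$ is optimal.

## IV. Policy Performance Analysis

The *basic model* has the linear penalty and a binary symmetric source with flip probability $0<p<1/2$. The channel remains general. Put $q=1-p$, $\lambda=1-2p$, and
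$$\alpha=\mathbb E[Zq^{T-1}],\quad \beta=\mathbb E[Z\lambda^{T-1}],\quad \alpha'=\mathbb E[(1-Z)q^T],\quad\beta'=\mathbb E[(1-Z)\lambda^T].$$
A transmission started at $\Delta\ge1$ sees no reset in slots $1,\dots,T$ with probability $a=p\alpha+\alpha'$. Define
$$\kappa=\frac{\lambda\alpha}{p(1-a)},\qquad R(\Delta)=\frac{\lambda(\rho+2p\beta)}{2p^2}+\frac{\lambda\alpha}{p}(\Delta-1).$$
Since $a+\lambda\alpha=\mathbb Eq^T<1$, we have $p\kappa<1$.

Never transmitting yields the expected AoII $1/(2p)$ [1, Theorem 2]. We therefore write the expected AoII of threshold policy $\tau$ as $\bar\Delta_\tau=\frac1{2p}-g_\tau$.

**Theorem 1.** *Let $\xi_\tau(0)=0$ and $\xi_\tau(\Delta)=(2q^{1-\min\{\Delta,\tau\}}-1)/p$ for $\Delta\ge1$. In the basic model, for $1\le\tau<\infty$,*
$$g_\tau=\frac{R(\tau)+\kappa\,\mathbb E_\tau(\Delta_T-\tau)^+}{m+\xi_\tau(\tau)-\mathbb E_\tau\xi_\tau(\Delta_T)}.\tag{4}$$
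*In particular,*
$$g_1=\frac{\lambda(\rho+2p\beta)/p+\kappa\,[p(\rho-\lambda\beta)+q(1-\rho-\beta')]}{2pm+1+\lambda\beta-\beta'}.\tag{5}$$

*Proof.* We subtract the value function of the policy that never transmits. See Appendix B. ∎

The law of $\Delta_T$ given $(T,Z)$ is computed in [1, Lemmas 1 and 2], so (4) is explicit.

## V. Optimal Policy

### A. Simplifying the Bellman Equation

Let $S$ be the shift $Sv(\Delta)=v(\Delta+1)$ on functions of $\Delta\ge1$. A *kernel* is an operator $A=\sum_{t\ge1}a_tS^t$ with $a_t\ge0$. Put $|A|=\sum_ta_t$ and $\|A\|_\zeta=\sum_ta_t\zeta^{-t}$.

Kernels commute. Hence, if $u=b-(1-qS)V$ and $w=c-(1-A)V$, we can eliminate $V$:
$$u-w=D+Au-qSw,\qquad D=(1-A)b-(1-qS)c.\tag{6}$$
This is an algebraic form of the interchange argument of scheduling theory. The function $D$ compares "wait, then transmit" with "transmit, then wait."

**Lemma 2.** *For $i$ in a finite set, let $u_i,w_i$ have at most linear growth and satisfy $\min\{u_i,w_i\}=0$ and*
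$$u_i-w_i=D_i+\sum_jA_{ij}u_j-q_iSw_i .$$
*Suppose that, for some $\zeta\in(0,1)$, we have $0\le q_i<\zeta$ for all $i$ and $\sum_i\|A_{ij}\|_\zeta<1$ for all $j$. If every $D_i$ is nondecreasing, then so is every $u_i-w_i$.*

*Proof.* Let $x_i=(\nabla u_i)^-$ and $y_i=(\nabla w_i)^+$. The functions $u_i$ and $w_i$ are the positive and negative parts of $u_i-w_i$, so $\nabla u_i$ and $-\nabla w_i$ never have opposite signs. Therefore
$$x_i+y_i=(\nabla(u_i-w_i))^-\le\sum_jA_{ij}x_j+q_iSy_i .$$
Multiply by $\zeta^\Delta$ and sum over $\Delta$ and $i$. The left side is finite, and the right side is at most a constant smaller than one times the left side. Hence all $x_i$ and $y_i$ vanish. ∎

When $u-w$ is nondecreasing, transmitting exactly where $\Delta\ge1$ and $u-w\ge0$ is an optimal threshold policy.

### B. Symmetric Sources

**Theorem 2.** *Let the source have $N\ge2$ states and move to each other state with probability $p\in(0,1/N]$. For every penalty and every channel of Section II, there is a $\tau\in\{1,\dots,\infty\}$ such that threshold policy $\tau$ is optimal.*

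*Proof.* Up to a constant, $D$ in (6) is a nonnegative combination of shifts of $f$, so Lemma 2 applies. See Appendix C. ∎

We next identify the threshold in the basic model. Let $\bar\Delta_0$ be the expected AoII of transmitting in every idle slot. In our notation, the hypothesis of [1, Theorem 7] reads as follows.

**Condition 1.** $\bar\Delta_1\le\min\{\bar\Delta_0,\ (1+q\sigma)/2\}$, where $\sigma=\dfrac{1-\mathbb Eq^T}{p(1-a)}=\dfrac1p-\kappa$.

**Theorem 3.** *In the basic model, let $g^*=\frac1{2p}-\theta^*$.*

1) *The threshold*
$$\tau^*=\min\{\tau\ge1:\ \kappa q^\tau\le2g^*\}\tag{7}$$
*is optimal. Moreover, $g^*=\max_{\tau\le\bar\tau}g_\tau$, where $\bar\tau=\min\{\tau\ge1:\kappa q^\tau\le2g_1\}$.*
2) *Threshold policy $1$ is optimal if and only if Condition 1 holds, and this is equivalent to*
$$2pqm+q(2\rho-1+\beta')+(q+2p^2)\beta\le\frac{2(\rho+2p\beta)(1-\alpha')}{\alpha}.\tag{8}$$

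*Proof.* We solve (2) on each side of the threshold. See Appendix D. ∎

**Remark 1.** Suppose that $1/2<p<1$ and the receiver flips the last received sample once for each slot elapsed since it was taken. Replacing $X_k$ by $X_k+k \bmod 2$ gives the basic model with parameter $1-p$, so the results cover this case too.

### C. Asymmetric Sources

**Theorem 4.** *Let a binary source leave state $i$ with probability $p_i>0$, where $p_0+p_1\le1$. For the linear penalty and every channel of Section II, a threshold policy is optimal.*

*Proof.* In two parameter ranges we apply Lemma 2. In the remaining range we solve (2) explicitly. See Appendix E. ∎

Neither the number of states nor the penalty can be left unrestricted in Theorem 4.

**Proposition 1.** *Under Assumption 2, there are systems of each of the following kinds in which no threshold policy is optimal.*

1) *The penalty is linear, and the source has three states, each kept with probability at least $8/9$.*
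2) *The penalty is bounded, and the source is binary with $p_0,p_1\le1/3$.*

*Proof.* In both examples, one source state is worth sending at small AoII but not at some larger AoII. See Appendix F. ∎

## VI. The Threshold Policy with $\tau=1$

This section concerns the basic model.

### A. Verification of Condition 1

**Theorem 5.** *Condition 1 holds for every $p$ in each of the following cases.*

1) *Assumption 1 holds with $t_{max}\le17$.*
2) *Assumption 2 holds with $t_{max}\le8$.*
3) *$Z=1$ and $\mathbb E[T-t\mid T>t]\le m$ whenever $\Pr(T>t)>0$. This includes deterministic and geometric delays.*

*Condition 1 can fail under Assumption 1 with $t_{max}=18$, and under Assumption 2 with $t_{max}=9$.*

*Proof.* We reduce (8) to inequalities for a single value of $T$. See Appendix G. ∎

The first failure occurs for $p=2/5$ and $T$ uniform on $\{1,18\}$. This is the two-point family tested in [1], three slots beyond the range tested there.

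### B. Worst-Case Performance

Let $\psi(y)=y-1-\ln y$ and
$$r^*=\sup_{0<y<1}\ \frac1{1-y}\left(1-\frac{y}{1+2\psi(y)}\right).$$
Numerically, $r^*\approx1.2797$, attained near $y=0.53$.

**Theorem 6.** *For every $p$ and every channel of Section II,*
$$g^*\le\big(1+2\psi(2pg^*)\big)\,g_1\qquad\text{and}\qquad\bar\Delta_1\le r^*\theta^*.\tag{9}$$
*The constant $r^*$ cannot be reduced, even for two-point delays under Assumption 1.*

*Proof.* We compare the optimal value function with an affine one. See Appendix H. ∎

**Corollary 1.** *Fix $p$, let $Z=1$, and let $T$ be uniform on $\{1,L\}$. Then $\tau^*=\log_{1/q}L+O(\log\log L)$ as $L\to\infty$.*

*Proof.* Here $\kappa=\Theta(1)$, and $g_1=\Theta(1/L)$ by (5). Since $\psi$ decreases on $(0,1)$, (9) gives $g_1\le g^*=O(L^{-1}\log L)$. Now apply (7). ∎

## VII. Conclusion

For the source and penalty of [1], the optimal policy is the threshold policy (7), with no condition on the delay beyond a finite mean. Immediate transmission is optimal exactly when (8) holds. Rare long delays can make the optimal threshold arbitrarily large, but immediate transmission never loses more than the factor $r^*$. The threshold structure survives more states and general penalties under symmetry. It also survives asymmetry for nonnegatively correlated binary sources with the linear penalty.

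## Appendix A: Proof of Lemma 1

Condition on the source up to slot $k$, on all channel variables, and on the policy's randomization. Then $\hat X_{k+1}$ is determined, so slot $k+1$ is a reset with probability in $[\delta,\bar\delta]$. The conditional mean of $\Delta_{k+1}$ is thus at most $(1-\delta)\Delta_k+1$. Hence, for every stopping time $H\ge K$,
$$\mathbb E\Delta_k\le\Delta_0+\frac1\delta,\qquad \delta\,\mathbb E\sum_{K\le k<H}\Delta_k\le\mathbb E\Delta_K+\mathbb E(H-K).\tag{10}$$

**Part 1.** Let $H$ be the first slot at or after $K$ with an idle channel. Telescoping (1) gives
$$\mathbb E\sum_{k<K}r_k=\mathbb E\Big[\sum_{k<H}(f(\Delta_k)-\theta)+V(s_H)\Big]-V(s_0).$$
The overshoot $H-K$ is at most the largest of the first $K$ transmission times. Its mean is $o(K)$ because $m<\infty$. The claim follows from (10) and $\Delta_H\le\Delta_K+H-K$.

**Part 2.** Let $V_\gamma(s)$ be the optimal $\gamma$-discounted cost from $s$ with an idle channel. Call $s$ *matched* if $\Delta=0$. Below, $C$ denotes constants independent of $\gamma$. By (10), $(1-\gamma)V_\gamma\le C$ on matched states.

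Fix any matched state $s^*$. Two consecutive transmissions end in $s^*$ with probability at least $\rho\delta^2$. So always transmitting reaches $s^*$, with an idle channel, in mean time at most $2m/(\rho\delta^2)$. By (10),
$$V_\gamma(s)\le V_\gamma(s^*)+C(1+\Delta).$$
In particular, the values of matched states differ by at most $C$. Let $v_\gamma$ be the smallest of them.

Under any policy, each decision leads to a matched state with probability at least $\delta$. The time $H$ to reach one with an idle channel therefore has mean at most $m/\delta$. Since $\gamma^H\ge1-(1-\gamma)H$, we get $V_\gamma(s)\ge v_\gamma-C$. Thus $|V_\gamma(s)-V_\gamma(s^*)|\le C(1+\Delta)$.

Choose $\gamma\uparrow1$ along a sequence for which $V_\gamma-V_\gamma(s^*)\to V$ pointwise and $(1-\gamma)V_\gamma(s^*)\to\theta$. Dominated convergence in the discounted Bellman equation gives (2). At a matched state $s_T=\tilde s_T$, so (3) gives $w\ge u$, and hence $u=0$. Any symmetry of the source passes to $V_\gamma$ and to $V$.

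Finally, take the linear penalty and $\Delta_0\geq 1$, and view a policy as a function of the source and channel history. Its discounted cost is affine in $\Delta_0$ with slope $\mathbb E\sum_{k<H}\gamma^k$, where $H$ is the first reset. This slope lies between $1/(1-\gamma(1-\bar\delta))$ and $1/\delta$. The bounds pass to the infimum and to the limit. ∎

## Appendix B: Proof of Theorem 1

Let $h(0)=0$ and $h(\Delta)=\frac1{2p^2}+\frac{\Delta-1}p$ for $\Delta\ge1$. The pair $(\frac1{2p},h)$ has $u\equiv0$.

Start from $\Delta\ge1$. In the absence of a delivery, $\Pr(\Delta_n>0)=(1+\lambda^n)/2$ and $\mathbb E\Delta_{n+1}=q\,\mathbb E\Delta_n+\Pr(\Delta_{n+1}>0)$. Therefore
$$\mathbb E\Delta_n=\frac{1-\lambda^{n+1}}{2p}+(\Delta-1)q^n.\tag{11}$$
Given $Z=1$ and $\Delta_{T-1}=d$, the mean of $h(s_T)-h(\tilde s_T)$ is $-\lambda h(d+1)$ if $d>0$, and $\lambda h(1)$ if $d=0$. By (3) and (11), this pair has
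$$w(\Delta)=-\lambda\,\mathbb E_\Delta\big[Z\big(\lambda^{T-1}h(1)+\Delta_{T-1}/p\big)\big]=-R(\Delta).$$

Now write a general pair as $\theta=\frac1{2p}-g$ and $V=h-W$, with $W(0)=0$. Then $u(0)=g-pW(1)$ and, for $\Delta\ge1$,
$$\begin{aligned}u(\Delta)&=g+W(\Delta)-qW(\Delta+1),\\ w(\Delta)&=gm+W(\Delta)-\mathbb E_\Delta W(\Delta_T)-R(\Delta).\end{aligned}\tag{12}$$

Take $W=g\xi_\tau+\kappa(\Delta-\tau)^+$. Then $u=0$ for $\Delta<\tau$. For $\Delta\ge\tau$, the function $w$ has slope $\kappa-a\kappa-\lambda\alpha/p=0$, and it vanishes when $g$ equals the right side of (4). Lemma 1 now gives (4). For $\tau=1$, the constant slope of the value function was observed in [1, Lemma 6].

To obtain (5), use $\Pr_1(\Delta_T=0)=(1+\lambda\beta-\beta')/2$ and
$$\mathbb E_1(\Delta_T-1)^+=\mathbb E_1\big[(pZ+q(1-Z))\Delta_{T-1}\big]=\frac{p(\rho-\lambda\beta)+q(1-\rho-\beta')}{2p}.\qquad∎$$

## Appendix C: Proof of Theorem 2

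Let $q=1-p$. First suppose that $f$ has at most linear growth, and take $(\theta,V)$ from Lemma 1 with $\delta=p$.

Without a delivery, an error persists for another slot with probability $q$. For a transmission started at $\Delta\ge1$, let $a_t$ be the probability that $T=t$ and no reset occurs in slots $1,\dots,t$. The last step resets with probability at least $p$, so
$$0\le a_t\le\Pr(T=t)q^t.\tag{13}$$
Let $A=\sum_ta_tS^t$. After a reset, the AoII does not depend on its initial value. Hence, on $\Delta\ge1$, we have $u=b-(1-qS)V$ and $w=c-(1-A)V$, where
$$b=f+\text{const},\qquad c=\mathbb E\sum_{k<T}q^kS^kf+\text{const}.$$
Since $(1-qS)c=f-\mathbb E[q^TS^Tf]+\text{const}$, equation (6) holds with
$$D(\Delta)=\sum_{t\ge1}\big(\Pr(T=t)q^t-a_t\big)f(\Delta+t)+\text{const}.\tag{14}$$
By (13), $D$ is nondecreasing and $\|A\|_\zeta<1$ for $\zeta\in(q,1)$. Lemma 2 gives an optimal threshold.

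Now let $f$ be arbitrary, and write $J_f(\tau)$ for the cost of threshold policy $\tau$. The AoII regenerates at idle slots with $\Delta=0$. From any idle slot, the mean time to the next regeneration is at most $m/p$. So $J_f(\tau)$ is the mean cycle cost, possibly infinite, divided by the mean cycle length. With $f_n=\min\{f,n\}$, monotone convergence gives $J_{f_n}(\tau)\uparrow J_f(\tau)$.

The cycles under thresholds $\tau$ and $\infty$ differ with probability at most $q^{\tau-1}$. Hence each $J_{f_n}$ is continuous on the compact set $\{1,\dots,\infty\}$. Let $\tau_n$ be optimal for $f_n$, and pass to a subsequence with $\tau_n\to\tau$. For each $k$,
$$J_{f_k}(\tau)=\lim_nJ_{f_k}(\tau_n)\le\limsup_nJ_{f_n}(\tau_n)\le\theta^*.$$
Letting $k\to\infty$ completes the proof. ∎

## Appendix D: Proof of Theorem 3

**Part 1.** Take the solution used in Appendix C and write it as in (12), so that $g=g^*$. Let $\tau$ be the first $\Delta\ge1$ with $u(\Delta)\ge w(\Delta)$. This threshold is optimal, and it is finite because $g\ge g_1>0$.

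On $\Delta\ge\tau$ we have $w=0$, so $\nabla W-\kappa=A(\nabla W-\kappa)$. Iterating, and using $\|A\|_\zeta<1$ and linear growth, gives $\nabla W=\kappa$ there. On $\Delta<\tau$ we have $u=0$. Together,
$$W=g\xi_\tau+\kappa(\Delta-\tau)^+.\tag{15}$$
Thus, on $\Delta\ge\tau$, the function $u$ equals the affine function
$$\ell(\Delta)=2gq^{1-\tau}-q\kappa+p\kappa(\Delta-\tau).$$
The inequality $u(\tau)\ge0$ gives $\kappa q^\tau\le2g$.

Suppose $\tau\ge2$. By (6), $\ell=D+A\ell$ on $\Delta\ge\tau$. Both sides are affine by (14), so the identity also holds at $\tau-1$. Using (6) at $\tau-1$ and $w(\tau)=0$, we obtain
$$0>(u-w)(\tau-1)=\ell(\tau-1)=2gq^{1-\tau}-\kappa.$$
Hence $\tau=\tau^*$. Since $g^*\ge g_1$, we also have $\tau^*\le\bar\tau$.

**Part 2.** If $2g_1\ge q\kappa$, then $\tau^*=1$. Conversely, suppose that threshold policy $1$ is optimal and $2g_1<q\kappa$. Then $g^*=g_1$, so $\tau^*\ge2$ and $w(1)>0$. Threshold policy $1$ transmits at $\Delta=1$ with positive frequency, so Lemma 1 contradicts its optimality.

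The inequality $2g_1\ge q\kappa$ is the same as $\bar\Delta_1\le(1+q\sigma)/2$. It implies optimality, and therefore $\bar\Delta_1\le\bar\Delta_0$. So it is equivalent to Condition 1.

Finally, substitute (5) into $2g_1\ge q\kappa$ and divide by $\kappa$, using $\lambda/(p\kappa)=(1-\alpha')/\alpha-p$. This gives
$$\frac{2(\rho+2p\beta)(1-\alpha')}\alpha-2p\beta+2q(1-\rho-\beta')\ge q(2pm+1+\lambda\beta-\beta').$$
Since $q\lambda+2p=q+2p^2$, this is (8). ∎

## Appendix E: Proof of Theorem 4

Assume $p_0\ge p_1$, and let $q_i=1-p_i$ and $j=1-i$. Lemma 1 applies with $\delta=p_1$ and $\bar\delta=q_1$. The source state $i$ and the AoII determine the estimate, so we write $V_i(\Delta)$, $u_i(\Delta)$, and $w_i(\Delta)$. Define the kernels
$$G_i=\mathbb E[Zq_i^{T-1}S^T],\qquad G_i'=\mathbb E[(1-Z)q_i^TS^T].$$
On $\Delta\ge1$,
$$\begin{aligned}u_i&=\Delta-\theta+p_iV_j(0)-(1-q_iS)V_i,\\ w_i&=c_i+p_iG_iV_j-(1-G_i')V_i,\end{aligned}\tag{16}$$
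where $c_i(\Delta)=\mathbb E\sum_{k<T}q_i^k(\Delta+k)+\text{const}$. Fix $\zeta\in(q_1,1)$ and let $\eta=q_1/\zeta<1$. Then
$$\|p_iG_i\|_\zeta\le\rho\eta,\qquad\|G_i'\|_\zeta\le(1-\rho)\eta.\tag{17}$$

Delivering state $1$ once and then staying silent has cost $\theta_0=\frac{p_1}{p_0(p_0+p_1)}$. Hence $\theta^*\le\theta_0$. Define $\nu$ by
$$(1-|G_1'|)\,\nu=\frac{1-\mathbb Eq_1^T}{p_1}+\frac{p_1|G_1|}{p_0}.\tag{18}$$
Since $\mathbb Eq_1^T=q_1|G_1|+|G_1'|$ and $p_1/p_0\le q_1/p_1$, we have $\nu\le1/p_1$. We distinguish three cases. In the first two, $(\theta,V)$ is the solution from Lemma 1.

**Case 1: $p_0^2\le p_1q_0$.** Eliminate $V_i$ from (16) as in (6), and substitute
$$(1-q_iS)V_j=\Delta-u_j+(p_i-p_j)SV_j+\text{const}.$$
The result is
$$u_i-w_i=D_i+G_i'u_i+p_iG_iu_j-q_iSw_i,$$
$$D_i=G_i\big[(q_i-p_i)\Delta-p_i(p_i-p_j)SV_j\big]+\text{const}.$$
For $i=1$, both terms in the bracket are nondecreasing. For $i=0$, the bound $\nabla V_1\le1/p_1$ shows that the bracket has increments at least $q_0-p_0^2/p_1\ge0$. By (17), Lemma 2 applies.

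**Case 2: $p_0^2>p_1q_0$ and $\nu\le q_0/p_0^2$.** From $u_0(0)=0$ we get $V_1(1)-V_0(0)=\theta/p_0$. Using $1/q_1\le\nabla V_1\le1/p_1$, we find for $\Delta\ge1$ that
$$\begin{aligned}u_1(\Delta)&=\Delta-\theta+q_1\nabla V_1(\Delta)-p_1\big(V_1(\Delta)-V_0(0)\big)\\&\ge2-\theta(1+p_1/p_0)\ \ge\ 2-p_1/p_0^2.\end{aligned}$$
If $p_0\le1/2$, then $p_1/p_0^2<1/q_0\le2$. Otherwise, $p_1/p_0^2\le q_0/p_0^2<2$. So $u_1>0$ and $w_1=0$ on $\Delta\ge1$, and state $1$ has threshold $1$.

It follows that $V_1=(1-G_1')^{-1}(c_1+p_1G_1V_0)$. Thus $w_0=c-(1-A)V_0$, where
$$A=G_0'+p_0G_0(1-G_1')^{-1}p_1G_1,\qquad c=c_0+p_0G_0(1-G_1')^{-1}c_1.$$
By (17), $\|(1-G_1')^{-1}p_1G_1\|_\zeta\le1$, so $\|A\|_\zeta\le\eta$. The function $D$ in (6) is affine. By (18), its slope is
$$1-|A|-p_0\nabla c=|G_0|(q_0-p_0^2\nu)\ge0.$$
Lemma 2 gives a threshold for state $0$.

**Case 3: $\nu>q_0/p_0^2$.** Since $\nu\le1/p_1$, this forces $p_0^2>p_1q_0$. We show that it is optimal to use threshold $1$ in state $1$ and threshold $\infty$ in state $0$. Set $\theta=\theta_0$ and, for $\Delta\ge1$,
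$$V_1(0)=0,\quad V_0(\Delta)=\frac\theta{p_1}+\frac{\Delta-1}{p_0},\quad V_1(\Delta)=v+\nu\Delta,\quad V_0(0)=v+\nu-\frac\theta{p_0}.$$
By (18), $w_1$ is constant on $\Delta\ge1$. Its coefficient in $v$ is $-\rho$, so we can choose $v$ to make it zero. Substitution gives $u_0\equiv0$, $u_1(0)=0$, and
$$u_1(\Delta)=(1-p_1\nu)\Delta+\nu-p_1/p_0^2\qquad(\Delta\ge1).\tag{19}$$
Both the slope and the constant term in (19) are nonnegative. Hence $u\ge0$, and (3) gives $w\ge0$ at matched states. It remains to prove $w_0\ge0$ on $\Delta\ge1$.

Suppose that state $0$ is delivered. Given $X_{T-1}$ and $\Delta_{T-1}$, the mean of $V(s_T)-V(\tilde s_T)$ is
$$\begin{cases}v+(1+p_0\Delta_{T-1})(\nu-q_0/p_0^2),&X_{T-1}=0,\\ v+\nu-p_1/p_0^2,&X_{T-1}=1.\end{cases}$$
By (3), it suffices to show that $v\ge0$.

The identity $w_1(\Delta)=0$ is affine in $\Delta$. It therefore extends to the fictitious initial state with $X_0=1$, $\hat X_0=0$, $\Delta_0=0$, and value $v$. Formula (19) extends to this state as well. Given $Z=0$ and $T=t$, the contribution to $w_1$ is $\mathbb E\sum_{k<t}u(s_k)\ge0$. Given $Z=1$ and $T=t$, it is $F_t-v$, where
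$$F_t=\mathbb E\Big[\sum_{k<t}(\Delta_k-\theta)+V_0(\Delta_{t-1}+1)\mathbb 1\{X_t=0\}\Big]$$
and $\Delta_k$ evolves with the estimate fixed at $0$. Hence $\rho v\ge\mathbb E[ZF_T]$.

Substituting $V_0$ gives $F_1=0$ and
$$p_0(F_{t+1}-F_t)=\mathbb E\big[(\Delta_{t-1}+1)\big((p_0+p_1)\mathbb 1\{X_t=1\}-\mathbb 1\{X_t=0\}\big)\big].$$
If $\Delta_{t-1}>0$, then $X_{t-1}=1$, and the second factor has conditional mean $q_1p_0-p_1^2\ge0$. So dropping $\Delta_{t-1}$ can only decrease the right side. Also, $\Pr(X_t=1)\ge p_0/(p_0+p_1)$, because $X_0=1$ and $p_0+p_1\le1$. Therefore
$$p_0(F_{t+1}-F_t)\ge p_0-\frac{p_1}{p_0+p_1}=\frac{p_0^2-p_1q_0}{p_0+p_1}>0.$$
Thus all $F_t\ge0$, so $v\ge0$ and (2) holds. ∎

## Appendix F: Proof of Proposition 1

**A limit model.** Each example has one *fast* source state and one or two *slow* states, which are left with probability $\epsilon$. The system *rests* when the source is slow, the estimate is correct, and the channel is idle. An *excursion* lasts from a departure from rest until the next rest.

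In the *limit model*, the source leaves no slow state once the excursion has begun. For a stationary policy, let $\Gamma$ be the expected cost of an excursion in this model, averaged over the slow starting states. Let $\Gamma_K$ count only the first $K$ slots. Each $\Gamma_K$ is continuous on the compact set of threshold policies. So $\Gamma$ attains its minimum on this set, and $\min\Gamma_K\uparrow\min\Gamma$.

In both examples $f(1)\ge1$. Under a threshold policy, the fraction of slots with an error or a busy channel is thus at most $t_{max}J$. If $J=O(\epsilon)$, the system rests in each slow state for an equal share of the time, up to $O(\epsilon)$. Hence
$$J\ge\epsilon(1-O(\epsilon))(1-\epsilon)^K\,\Gamma_K .$$
It follows that, uniformly over threshold policies, $J\ge\epsilon(\min\Gamma-o(1))$ as $\epsilon\to0$.

Now let $\phi$ be a stationary policy that is silent when the estimate is correct and uses threshold $1$ in slow states. From any state, it reaches rest within $2t_{max}+2$ slots with probability bounded below, uniformly in $\epsilon\le1/2$. Its excursion lengths thus have uniform geometric tails, and $J(\phi)=\epsilon(\Gamma(\phi)+o(1))$.

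It therefore suffices to find such a $\phi$ whose $\Gamma$ is smaller than that of every threshold policy. In the limit model, an error in a slow state ends only by a delivery, so threshold $1$ is best there. Only the rule in the fast state needs to be compared.

**Example 1.** The source cycles through $0\to1\to2\to0$. States $0$ and $2$ are slow, and state $1$ is left with probability $1/9$. Let $T=12$ and $\Pr(Z=0)=\eta$.

Start the limit model at $(1,0,\Delta)$ with an idle channel. Let $I(\Delta)$ be the remaining cost if state $1$ is never sent. Let $B(\Delta)$ be the remaining cost if it is sent whenever the estimate is wrong. Both are affine in $\Delta$, with coefficients continuous at $\eta=0$.

Take $\eta=0$ and put $z=(8/9)^{12}=0.2433\ldots$. If state $1$ is not sent, the error lasts for a time with mean $21$ and variance $72$. If it is sent, then with probability $z$ there are two errors of $12$ slots each, and otherwise there is one error of $24$ slots. Hence
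$$I(\Delta)=267+21(\Delta-1),\qquad B(\Delta)=300-144z+(24-12z)(\Delta-1).$$
Since $11/48<z<1/4$, the function $B-I$ is negative at $1$ and has positive slope. Fix a small $\eta>0$ for which both facts persist.

Threshold $\tau$ costs $I(1)+(8/9)^{\tau-1}(B-I)(\tau)\ge B(1)$. Sending state $1$ only when $\Delta\le12n$ costs
$$B(1)-(\eta z)^n(B-I)(12n+1),$$
which is smaller than $B(1)$ for large $n$.

**Example 2.** Let $p_0=1/3$ and $p_1=\epsilon$. Let $(T,Z)=(L,0)$ with probability $\eta=L^{-3}$, and $(T,Z)=(1,1)$ otherwise. Take
$$f(\Delta)=\mathbb 1\{\Delta\ge1\}+L^4\,\mathbb 1\{\Delta\ge2L\}.$$
Let $\phi$ send state $0$ only at $\Delta=1$. If this update is delivered, the AoII can reach $2L$ only after two later losses. Hence, as $L\to\infty$,
$$\Gamma(\phi)=2+O\big(L\eta+L^5\eta^2+L^4(2/3)^{2L}\big)\to2.$$

Let $G$ be the number of slots spent in state $0$. Any delivery of state $0$ causes a later error. So a threshold $\tau\ge2$ costs at least $\mathbb E\min\{G,3\}=19/9>2$.

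Threshold $1$ agrees with $\phi$ until the source is in state $0$ with $\Delta=L+1$ and an idle channel. This event has positive probability. From there, $\phi$ has remaining cost $3+3L^4(2/3)^{L-1}\to3$. Transmitting costs at least $(1-\eta)\eta L^4/3\to\infty$, through a delivery, a simultaneous change of the source, and then a loss. So $\phi$ beats every threshold policy for large $L$. ∎

## Appendix G: Proof of Theorem 5

When $Z=1$, inequality (8) becomes
$$2pq(m-1)\le\frac{2(1-\alpha+2p\beta)}\alpha+(q+2p^2)(1-\beta).\tag{20}$$
We will use $\beta\le\alpha$ and $q^n-\lambda^n\le npq^{n-1}\le1-q^n$.

**Part 1.** Let $C=(\sqrt2+2\sqrt p)^2+q+2p^2=3+3p+2p^2+4\sqrt{2p}$. We claim that
$$2pqn+16p(q^n-\lambda^n)\le C(1-q^n),\qquad n=0,\dots,16.\tag{21}$$

Assume (21) for the moment. Taking $n=T-1$ and averaging gives
$$2pq(m-1)\le C(1-\alpha)-16p(\alpha-\beta).$$
If $\alpha\le1/4$, the right side of (20) is at least $(8+q+2p^2)(1-\alpha)\ge C(1-\alpha)$. If $1/4<\alpha<1$, it is at least
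$$(1-\alpha)\Big(\frac2\alpha+\frac{4p}{1-\alpha}+q+2p^2\Big)-16p(\alpha-\beta),$$
and the large parenthesis is at least $C$ by the Cauchy–Schwarz inequality. If $\alpha=1$, then $m=1$. In each case (20) follows.

To prove (21), it suffices to show that $\Psi(n)\le C$ for $1\le n\le16$, where
$$\Psi(n)=\frac{2pqn+16p^2nq^{n-1}}{1-q^n}=2pqn+(2q^2+16p)\frac{pnq^{n-1}}{1-q^n}.$$
The function $t/(e^t-1)$ is convex, so $\Psi$ is convex and only the endpoints matter. Since $\sqrt{2p}\ge2p$, we have $C-\Psi(1)\ge q\lambda\ge0$.

For $n=16$, use $2q^2+16p\le2+13p$. It is then enough to show $B\le M$, where
$$B(p)=\frac{16(2+13p)}{\sum_{j=0}^{15}q^{-j}},\qquad M(p)=C-32pq=3-29p+34p^2+4\sqrt{2p}.$$
The power series $\frac1{16}\sum_jq^{-j}=1+\frac{15}2p+\cdots$ has nonnegative coefficients, so $B$ is decreasing.

In the variable $t=\sqrt{2p}$, the derivative of $M$ is $4-29t+34t^3$. It is convex, positive at $p=0$, and negative at $p=1/4$. Hence, on any subinterval of $[0,1/4]$, the minimum of $M$ is at an endpoint. Direct evaluation gives the following bounds.

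| $p$ | $0$ | $1/9$ | $0.18$ | $1/4$ |
|---|---|---|---|---|
| $B(p)\le$ | $2$ | $1.24$ | $0.67$ | $0.29$ |
| $M(p)\ge$ | $3$ | $2.08$ | $1.28$ | $0.70$ |

On each of the three subintervals, $B$ at the left end is smaller than $M$ at both ends. On $[1/4,1/2]$, concavity gives $4\sqrt{2p}\ge1.65+4.7p$. There,
$$M\ge4.65-24.3p+34p^2>0.30>B.$$
This proves (21).

**Part 2.** Let $L=t_{max}$, and fix the law of $T$ given $Z=1$. Write $\alpha=\rho\alpha_0$ and $\beta=\rho\beta_0$. Both sides of (8) are then affine in $\rho$. Part 1 covers $\rho=1$. At $\rho=0$, the inequality reads
$$q(2pL-1+\lambda^L)\le\frac{2(1+2p\beta_0)(1-q^L)}{\alpha_0}.\tag{22}$$
From $2p(q^n-\lambda^n)\le1-q^n$ we get $1+2p\beta_0\ge(1+2p)\alpha_0$. After division by $2p$, it suffices to show that
$$\sum_{j=0}^{L-1}\big[(3-2q)q^j+q\lambda^j-q\big]\ge0.$$
The summands decrease, so we only need $L=8$. We have
$$(3-2q)\sum_{j=0}^{7}q^j=3+q+\dots+q^7-2q^8\ge3+q+q^2+3q^4,$$
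and $q(1+\lambda)=2q^2$. The sum is therefore at least
$$3-7q+3q^2+3q^4\ge\tfrac83-7q+5q^2>0.$$

**Part 3.** We use a standard transform bound from reliability theory. Let $U=\sum_{t\ge0}q^t\Pr(T>t)=(1-q\alpha)/p$. The hypothesis says that $\sum_{j\ge t}\Pr(T>j)\le m\Pr(T>t)$. Multiplying by $q^t$ and summing gives $(m-qU)/p\le mU$. This is equivalent to $(1-\alpha)/\alpha\ge p(m-1)$, which implies (20).

**Sharpness.** Take $p=2/5$. If $Z=1$ and $T$ is uniform on $\{1,18\}$, the left side of (20) is $4.08$. Since $1/2\le\beta\le\alpha$, the right side is at most $2+1.6+0.46=4.06$.

Under Assumption 2 with $L=9$, let $T=1$ whenever $Z=1$. The left side of (22) exceeds $3.72$, and the right side is below $3.6$. So (8) fails for small $\rho>0$. ∎

## Appendix H: Proof of Theorem 6

**Upper bound.** Write $g=g^*$ and $\tau=\tau^*$. If $\tau=1$, the first inequality in (9) is immediate. Otherwise, (7) gives $z\triangleq2g/\kappa<q^{\tau-1}$.

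Let $W$ be given by (15). Define $\tilde W(0)=0$ and $\tilde W(\Delta)=g/p+\kappa(\Delta-1)$ for $\Delta\ge1$. For $1\le\Delta<\tau$, we have $\nabla W(\Delta)=2gq^{-\Delta}<\kappa$. Hence $\tilde W\ge W$, and $\tilde W-W$ equals a constant $d$ on $\Delta\ge\tau$. Since
$$p(\tau-1)\le\ln q^{1-\tau}\le zq^{1-\tau}-1-\ln z,$$
this constant satisfies
$$\frac{pd}\kappa=p(\tau-1)-zq^{1-\tau}+z\le\psi(z).$$

Let $\tilde w$ be given by (12) for the pair $(g,\tilde W)$, and let $\mu$ be the denominator of (4) for threshold $1$. By Appendix B, $\tilde w(\Delta)=(g-g_1)\mu$ for every $\Delta\ge1$. Moreover, $w(\tau)=0$, and a transmission started at $\tau$ ends with $\Delta_T>\tau$ with probability at least $a$. Therefore
$$(g-g_1)\mu=\tilde w(\tau)-w(\tau)=d-\mathbb E_\tau(\tilde W-W)(\Delta_T)\le(1-a)d\le\frac{\lambda\alpha}{p^2}\psi(z).$$
On the other hand, (4) and $\rho\ge\alpha$ give $g_1\mu\ge R(1)\ge\lambda\alpha/(2p^2)$. Hence $g/g_1\le1+2\psi(z)$.

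Put $y=2pg=p\kappa z\le z<1$. Since $\psi$ decreases on $(0,1)$, the first inequality in (9) follows. The second follows from it, because
$$\frac{\bar\Delta_1}{\theta^*}=\frac{1-2pg_1}{1-2pg^*}.$$

**Sharpness.** Fix $t>0$, and let $y=e^{-t}$ and $M=(2t-1)e^t+1>0$. Let $Z=1$. Let $T=\lceil M/p^2\rceil$ with probability $p$, and $T=1$ otherwise. As $p\to0$, we have $pm\to M$ and $\alpha,\beta,p\kappa\to1$. By (5),
$$2pg_1\to\frac1{M+1}=\frac y{1+2\psi(y)}.$$
For $\tau=\lceil t/p\rceil$, equation (4) gives
$$2pg^*\ge\frac{2p^2R(\tau)}{pm+p\xi_\tau(\tau)}\to\frac{1+2t}{M+2e^t-1}=y.$$
Hence
$$\liminf_{p\to0}\frac{\bar\Delta_1}{\theta^*}\ge\frac1{1-y}\left(1-\frac y{1+2\psi(y)}\right).$$
Since $y\in(0,1)$ is arbitrary, $r^*$ cannot be reduced. ∎
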